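\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\acts}{\curvearrowright}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stmt}[1]{\para{#1}\itshape}{\par\medskip}
\title[Cocycle superrigidity]{A short proof of cocycle superrigidity\\
for s-malleable actions of $w$-rigid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Popa's cocycle superrigidity theorem for
s-malleable actions of groups with a weakly normal rigid subgroup. It covers
all Polish target groups $\cV$ of finite type and allows an arbitrary
auxiliary action. The cocycle is untwisted in one step, directly inside
$\cV$. The intertwiners given by deformation/rigidity are assembled into a
field of separating vectors, weak mixing forces this field into a single
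$\cV$-orbit, and its position in that orbit is the untwisting map. No partial
isometries, comparison of projections or maximality arguments are needed.
\end{abstract}

\maketitle

\section{Introduction}

A cocycle superrigidity theorem says that the measurable cocycles of a group
action come from morphisms of the acting group. The first such theorem, due
to Zimmer ([Z]), concerns higher rank groups and algebraic targets. In 2005
Popa ([P1]) found one of a different nature, in which the group needs only a
weak form of property (T), the action is deformable, and the target can be
any countable group or any second countable compact group, among others. It
implies orbit equivalence superrigidity for Bernoulli actions of such groups,
and its scheme of proof has been reused many times
(e.g.\ [P2], [PV], [PeS], [NV]). Our purpose is to simplify this scheme while
keeping the full generality of the theorem.

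We first fix the terminology, which is that of ([P1]). The group $\Gamma$ is
countable, probability spaces are standard and actions preserve the measure.
A subgroup $H\subset\Gamma$ is \emph{rigid} if the pair has the relative
property (T) (see 3.1). The conditions \emph{w-normal} and \emph{wq-normal}
are transfinite weakenings of normality (see 4.2). An action
$\Gamma\acts X$ is \emph{s-malleable} if a flow on $X\times X$, commuting
with $\Gamma$ and reversed by a suitable reflection, carries the first
coordinate to the second (see 3.2). A Polish group is of \emph{finite type}
if it can be realized as a closed subgroup of the unitary group $\cU(N)$ of a
separable finite von Neumann algebra $N$.

A $\cV$-valued \emph{cocycle} for an action $\Gamma\acts Z$ is a family of
measurable maps $w_g:Z\to\cV$, $g\in\Gamma$, with
$w_{gk}(z)=w_g(z)w_k(g^{-1}z)$ a.e. It is \emph{cohomologous} to the cocycles
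$u(z)^{-1}w_g(z)u(g^{-1}z)$, where $u:Z\to\cV$ is measurable. The main result
of ([P1]) reads as follows.

\begin{stmt}{0.1. Theorem (Popa's cocycle superrigidity)}
Let $\Gamma\acts X$ be an s-malleable action and $H\subset\Gamma$ an infinite
rigid subgroup. Assume one of the following:

$(a)$ $H$ is w-normal in $\Gamma$ and $H\acts X$ is weak mixing;

$(b)$ $H$ is wq-normal in $\Gamma$ and $\Gamma\acts X$ is mixing.

\noindent Let $\cV$ be a Polish group of finite type and $\Gamma\acts Y$ any
action on a probability space. Then every $\cV$-valued cocycle for the
diagonal action $\Gamma\acts X\times Y$ is cohomologous to one that does not
depend on the $X$-variable. In particular, every $\cV$-valued cocycle for
$\Gamma\acts X$ is cohomologous to a morphism $\Gamma\to\cV$.
\end{stmt}

\begin{stmt}{0.2. Corollary}
The same holds if, instead of being s-malleable, $\Gamma\acts X$ is a
generalized Bernoulli action $\Gamma\acts X_0^I$. Here $I$ is a countable
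$\Gamma$-set and the base $X_0$ is arbitrary, possibly atomic.
\end{stmt}

Besides the original proof, there are the shorter accounts of Vaes
(Sec.\ 4 in [V]), Furman ([Fu]) and Popa--Vaes (5.3 in [PV], written for
infinite measures), which are the works closest to ours. They all compare the
cocycles $w_g(x)$ and $w_g(x')$ on $X\times X$. For a general
$\cV\subset\cU(N)$, Popa's deformation/rigidity argument yields only partial
isometries that intertwine these two cocycles on $H$. Three further steps are
then taken, in an order that varies with the account:

\smallskip
$(i)$ Partial isometries are improved to a unitary, by comparison of
projections or by a maximality argument (2.12 and 3.2 in [P1]).

$(ii)$ An intertwiner in two variables is converted into an untwisting map in
one variable, with values in the ambient algebra (3.2--3.4 in [P1], 3.4 in
[Fu], 4.10 in [V]; see also Sec.\ 4 in [Ha]).

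$(iii)$ The untwisting is moved from $\cU(N)$ into $\cV$ (3.5 in [P1], 4.8
in [V]).
\smallskip

\noindent For discrete targets one can skip $(i)$, as in ([Fu]), because
nearby cocycles are then cohomologous on $H$. For general targets of finite
type ([Fu]) refers at this point to (4.2 in [P1]), and in that generality
nearby cocycles need not be cohomologous (see 5.1).

We replace all three steps by one observation. Take any sequence of
intertwiners $c_n(x,x')$ with no common left annihilator in $N$, and view
$\xi(x)=(2^{-n}c_n(x,\cdot))_n$ as a vector in a Hilbert $N$-module. The
distance between the $\cV$-orbits of $\xi(x)$ and $\xi(x')$ is $H$-invariant,
so it vanishes by weak mixing. These orbits are closed and free, because the
vectors are separating. Hence $\xi(x)=u(x)\xi_0$ for a fixed vector $\xi_0$
and a unique $u(x)\in\cV$, and this $u$ untwists the cocycle. Since the $c_n$
need not be partial isometries, the deformation/rigidity part also gets
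shorter: it reduces to one averaging and one algebraic identity.

The new ingredient is this use of separating vectors (2.1 and 4.1). Passing
to an orbit space is the idea of Zimmer's cocycle reduction lemma
(5.2.11 in [Z]), and applying weak mixing to the distance between cosets is
known from step $(iii)$ (cf.\ [Fu], [PV]). The weak mixing Lemma 1.4 is due
to Furman ([Fu]; cf.\ 5.4 in [PV]). The averaging in 3.3, the doubling in 3.4
and the passage from $H$ to $\Gamma$ in 4.3 are Popa's ideas (4.2, 4.6 and
3.6 in [P1]). We prove all of these in the form we need. For Theorem 0.1 we
assume only the textbook facts in 1.1 and the usual uniform formulation
(3.1.1) of the relative property (T).

Section 1 sets up notation and treats weak mixing. Section 2 contains the
untwisting criterion and Section 3 constructs the intertwiners. We prove 0.1
and 0.2 in Section 4 and end with some comments in Section 5.

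\section{Preliminaries}

\para{1.1. Finite von Neumann algebras}
Let $N$ be a von Neumann algebra with a faithful normal trace state $\tau$,
separable in the norm $\|a\|_2=\tau(a^*a)^{1/2}$, and let $L^2N$ be its
completion in this norm. The unit ball $(N)_1$ is $\sigma$-weakly compact,
and both $(N)_1$ and $\cU(N)$ are $\|\cdot\|_2$-complete (see e.g.\ [T]). A
\emph{Hilbert $N$-module} is a separable Hilbert space with a normal unital
representation of $N$. A vector $\xi_0$ in it is \emph{separating} if
$a\xi_0=0$, $a\in N$, implies $a=0$.

For a probability space $Z$ we write $N^Z=L^\infty Z\,\overline\otimes\,N$
for the algebra of bounded measurable maps $Z\to N$, with trace
$\int\tau(f(z))\,dz$. It contains $N$ as the constant maps. If
$\cV\subset\cU(N)$ is a closed subgroup, then the $\cV$-valued maps form a
closed subgroup $\cV^Z\subset\cU(N^Z)$.

\para{1.2. Cocycles}
From now on we fix $(N,\tau)$, a trace preserving action $\rho$ of $\Gamma$
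on $N$, and a closed subgroup $\cV\subset\cU(N)$ with $\rho_g(\cV)=\cV$ for
all $g$. Whenever $\Gamma$ acts on a probability space $Z$, we let it act on
$N^Z$ by
\[
\theta_g(f)(z)=\rho_g(f(g^{-1}z)).
\]
A \emph{cocycle over $X$} is a family $w_g\in\cV^X$ with
$w_{gk}=w_g\theta_g(w_k)$ for $g,k\in\Gamma$. It is \emph{cohomologous} to
the cocycles $u^*w_g\theta_g(u)$, $u\in\cV^X$.

This notation absorbs the space $Y$ of Theorem 0.1. Given a target group
$\cV_0\subset\cU(N_0)$, take $N=N_0^Y$, $\cV=\cV_0^Y$ and
$\rho_g(f)(y)=f(g^{-1}y)$. Then $\cV^X=\cV_0^{X\times Y}$ by Fubini's theorem.
So the cocycles over $X$ are the $\cV_0$-valued cocycles for
$\Gamma\acts X\times Y$, with the same notion of cohomology. Our task is
therefore to make every $w_g$ \emph{constant}, i.e.\ an element of $\cV$.

\para{1.3. Weak mixing}
An action $K\acts X$ is \emph{weak mixing} if $K\acts X\times X$ is ergodic.
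This property passes from a subgroup to any larger group, and a mixing action
is weak mixing on every infinite subgroup.

If $K\acts X$ is weak mixing and $K\acts Z$ is any action on a probability
space, then every $K$-invariant scalar function $f$ on $Z\times X$ depends
only on $z$. Indeed, we may assume that $f$ is bounded and has mean zero in
$x$. Let $S:L^2X\to L^2Z$ be the operator with integral kernel $f$. The
integral kernel of $S^*S$ is $K$-invariant, hence constant, and the constant
is zero since $S1=0$. Thus $f=0$.

\begin{stmt}{1.4. Lemma}
Let $K\acts X$ be weak mixing and $K\acts Z$ arbitrary. Let $d$ be a
pseudometric on a separable Hilbert space $\cH$ with
$d(\eta,\eta')\le\|\eta-\eta'\|$, and let $f:Z\times X\to\cH$ be measurable.
If $D(z,x,x')=d(f(z,x),f(z,x'))$ is $K$-invariant, then $D=0$ a.e.
\end{stmt}

\begin{proof}
By 1.3 applied twice, $D(z,x,x')=D_0(z)$ a.e. Given $z$ and $\varepsilon>0$,
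separability provides a ball of diameter $\varepsilon$ whose preimage under
$f(z,\cdot)$ has positive measure. Hence $D_0\le\varepsilon$ a.e.
\end{proof}

\begin{stmt}{1.5. Corollary}
Let $\Gamma$ act on $X$ and on $Z$, and let $K\subset\Gamma$ be a subgroup
which is weak mixing on $X$. If $f\in N^{Z\times X}$ satisfies
$\theta_h(f)\in\cU(N^Z)\,f\,\cU(N^Z)$ for all $h\in K$, then $f\in N^Z$.
\end{stmt}

\begin{proof}
The function $\|f(z,x)-f(z,x')\|_2$ is $K$-invariant, since $\rho_h$ and
multiplication by unitaries preserve $\|\cdot\|_2$. Apply 1.4 with
$\cH=L^2N$.
\end{proof}

\section{Untwisting cocycles with separating vectors}

The following criterion takes the place of steps $(i)$--$(iii)$.

\begin{stmt}{2.1. Theorem}
Let $w$ be a cocycle over $X$ and $H\subset\Gamma$ a subgroup which is weak
mixing on $X$. Let $\cH$ be a Hilbert $N$-module and $T_h$, $h\in H$,
unitaries on $\cH$ with $T_ha=\rho_h(a)T_h$ for $a\in N$. Assume that
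$\xi:X\to\cH$ is measurable, that $\xi(x)$ is separating for a.e.\ $x$, and
that for each $h\in H$
\[
\xi(x)=w_h(x)\,T_h\,\xi(h^{-1}x)\quad\text{a.e.} \tag{2.1.1}
\]
Then there is $u\in\cV^X$ such that $u^*w_h\theta_h(u)$ is constant for all
$h\in H$.
\end{stmt}

Its proof rests on an elementary property of separating vectors.

\begin{stmt}{2.2. Lemma}
If $\xi_0\in\cH$ is separating, then $v\mapsto v\xi_0$ is a homeomorphism of
$\cV$ onto a closed subset of $\cH$.
\end{stmt}

\begin{proof}
For a bounded sequence $a_n\in N$, we have $a_n\xi_0\to0$ if and only if
$a_n^*a_n\to0$ $\sigma$-weakly. Indeed, if $a_n\xi_0\to0$ then every cluster
point $c\ge0$ of $a_n^*a_n$ satisfies
$\|c^{1/2}\xi_0\|^2=\langle c\xi_0,\xi_0\rangle=0$, so $c=0$. The converse
holds by normality. The same applies to the separating vector $1\in L^2N$, so
$a_n\xi_0\to0$ if and only if $\|a_n\|_2\to0$. Taking $a_n=v_n-v_n'$ with
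$v_n,v_n'\in\cV$, we see that the injective map $v\mapsto v\xi_0$ and its
inverse are uniformly continuous. As $\cV$ is complete, so is $\cV\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
Let $d(\eta,\eta')=\inf_{v\in\cV}\|\eta-v\eta'\|$. This is a pseudometric on
$\cH$, bounded by the norm distance, which depends only on the orbits
$\cV\eta$ and $\cV\eta'$. Each $T_h$ preserves $d$, because it normalizes
$\cV$. By (2.1.1) the function $d(\xi(x),\xi(x'))$ is $H$-invariant, so it
vanishes a.e.\ by 1.4 (with $Z$ a point).

By Fubini's theorem we can choose $x_0$ such that $\xi_0=\xi(x_0)$ is
separating and $d(\xi(x),\xi_0)=0$ for a.e.\ $x$. By 2.2 we then have
$\xi(x)=u(x)\xi_0$ a.e., with $u:X\to\cV$ measurable. Now (2.1.1) becomes
\[
u(x)\xi_0=w_h(x)\,\rho_h(u(h^{-1}x))\,T_h\xi_0 .
\]
In other words, $w'_h=u^*w_h\theta_h(u)$ satisfies
$w'_h(x)^*\xi_0=T_h\xi_0$ a.e. The right side does not depend on $x$ and
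$\xi_0$ is separating, so $w'_h$ is constant.
\end{proof}

\section{Deformation of cocycles and relative property (T)}

\para{3.1. Definition}
A subgroup $H\subset\Gamma$ is \emph{rigid} if every unitary representation
of $\Gamma$ with almost invariant vectors has a non-zero $H$-fixed vector. As
in ([P1]), we use this in the following form, which is equivalent to it by
([Jo]):

\smallskip\noindent
(3.1.1) For every $\varepsilon>0$ there are a finite set $F\subset\Gamma$ and
$\delta>0$ such that, in any unitary representation $\pi$ of $\Gamma$, a unit
vector $\eta$ with $\max_{g\in F}\|\pi_g\eta-\eta\|<\delta$ satisfies
$\sup_{h\in H}\|\pi_h\eta-\eta\|\le\varepsilon$.

\para{3.2. Definition}
Put $A=L^\infty X$. The action $\Gamma\acts X$ is \emph{s-malleable} (4.3 in
[P1]) if $A\,\overline\otimes\,A$ has trace preserving automorphisms
$\alpha_t$, $t\in\mathbb R$, and $\beta$ with the following properties. They
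commute with the diagonal action of $\Gamma$, the $\alpha_t$ form a pointwise
$\|\cdot\|_2$-continuous one-parameter group, $\beta^2=\mathrm{id}$, and
\[
\alpha_1(A\otimes1)=1\otimes A,\qquad
\beta|_{A\otimes1}=\mathrm{id},\qquad
\beta\alpha_t=\alpha_{-t}\beta .
\]

For the rest of this section, fix such an action, a subgroup
$H\subset\Gamma$ and a cocycle $w$ over $X$. Let $M=N^{X\times X}$ and let
$P\subset M$ be the copy of $N^X$ in the first variable, so that $w_g\in P$.
After tensoring with $\mathrm{id}_N$, we view $\alpha_t$ and $\beta$ as
automorphisms of $M$. They commute with $\theta$, and $\beta$ is the identity
on $P$. The contractions intertwining $w$ and $\alpha_t(w)$ on $H$ form the
set
\[
\cI_t=\{b\in(M)_1 \mid \theta_h(b)=w_h^*\,b\,\alpha_t(w_h)
\text{ for all }h\in H\}.
\]

\begin{stmt}{3.3. Lemma}
If $H$ is rigid and $\varepsilon>0$, then for all small enough $t$ there is
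$b\in\cI_t$ with $\|b-1\|_2\le\varepsilon$.
\end{stmt}

\begin{proof}
By the cocycle identity, $\pi_g(\eta)=w_g\theta_g(\eta)\alpha_t(w_g)^*$
defines a unitary representation of $\Gamma$ on $L^2M$. For each $g$, the
quantity $\|\pi_g(1)-1\|_2=\|w_g-\alpha_t(w_g)\|_2$ tends to $0$ with $t$. So
for small $t$, (3.1.1) shows that the closed convex hull of
$\{\pi_h(1)\mid h\in H\}$ lies within distance $\varepsilon$ of $1$. This
hull is contained in $(M)_1$. Its unique element $b$ of minimal
$\|\cdot\|_2$-norm is fixed by $\pi(H)$, which means that $b\in\cI_t$.
\end{proof}

\begin{stmt}{3.4. Lemma}
If $H$ is weak mixing on $X$ and $b\in\cI_t$, then there is $c\in\cI_{2t}$
with $cc^*=(bb^*)^2$.
\end{stmt}

\begin{proof}
The automorphism $\gamma=\alpha_t\beta\alpha_{-t}=\alpha_{2t}\beta$ is the
identity on $\alpha_t(P)$ and agrees with $\alpha_{2t}$ on $P$. Applying it
to the relation that defines $\cI_t$ gives
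\[
\theta_h(\gamma(b))=\alpha_{2t}(w_h)^*\,\gamma(b)\,\alpha_t(w_h),
\qquad h\in H.
\]
Hence $c=b\,\gamma(b)^*$ belongs to $\cI_{2t}$. The element
$f=\alpha_{-t}(b^*b)$ satisfies $\theta_h(f)=w_h^*fw_h$ for $h\in H$, so
$f\in P$ by 1.5, applied with $Z$ the first copy of $X$. Thus $\gamma$ fixes
$b^*b=\alpha_t(f)$, and $cc^*=b\,\gamma(b^*b)\,b^*=(bb^*)^2$.
\end{proof}

\section{Cocycle superrigidity results}

We first untwist on the rigid subgroup, where no normality is needed.

\begin{stmt}{4.1. Theorem}
Let $\Gamma\acts X$ be s-malleable and let $H\subset\Gamma$ be a rigid
subgroup which is weak mixing on $X$. Then every cocycle $w$ over $X$ is
cohomologous to a cocycle $w'$ such that $w'_h$ is constant for all $h\in H$.
\end{stmt}

\begin{proof}
For $n\ge1$, Lemma 3.3 gives $k_n\in\mathbb N$ and $b_n\in\cI_{2^{-k_n}}$
with $\|b_n-1\|_2\le2^{-n}$. Applying 3.4 $k_n$ times, we get $c_n\in\cI_1$
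such that $c_nc_n^*$ is a power of $b_nb_n^*$. Call $z\in X\times X$
\emph{good} if these identities hold at $z$ and $\|b_n(z)-1\|_2\to0$. Almost
every $z$ is good, because $\sum_n\|b_n-1\|_2^2<\infty$. For good $z$ and any
$a\in N$,
\[
a\,c_n(z)=0\ \text{ for all }n\quad\Longrightarrow\quad a=0. \tag{4.1.1}
\]
Indeed, a positive operator has the same kernel as its powers, so $c_n(z)$
and $b_n(z)$ have the same closed range. Thus $a\,b_n(z)=0$ for all $n$, and
we let $n\to\infty$.

The unitary $\alpha_1(w_h)$ depends only on the second variable, say
$\alpha_1(w_h)(x,x')=r_h(x')$ with $r_h\in\cU(N^X)$. Let $N$ act on
$\cH=\bigoplus_{n\ge1}L^2(N^X)$ by left multiplication, and define
\[
T_h\big((\eta_n)_n\big)=\big(\theta_h(\eta_n)\,r_h^*\big)_n,
\qquad
\xi(x)=\big(2^{-n}c_n(x,\cdot)\big)_n .
\]
The $T_h$ are unitaries with $T_ha=\rho_h(a)T_h$, and $\xi:X\to\cH$ is
measurable. The condition $c_n\in\cI_1$ says that
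\[
c_n(x,x')=w_h(x)\,\rho_h\big(c_n(h^{-1}x,h^{-1}x')\big)\,r_h(x')^*
\quad\text{a.e.},
\]
which is (2.1.1). Finally, almost every $x$ has the property that $(x,x')$ is
good for a.e.\ $x'$. If $a\xi(x)=0$ for such an $x$, then there is a good
point $(x,x')$ with $a\,c_n(x,x')=0$ for all $n$, so $a=0$ by (4.1.1). Hence
$\xi(x)$ is separating and Theorem 2.1 applies.
\end{proof}

\para{4.2. Definition}
Consider well ordered increasing chains of subgroups $(H_j)_{j\le i}$ with
$H_0=H$ infinite and $H_i=\Gamma$, and write $H_j'=\bigcup_{l<j}H_l$ for
$j>0$. The subgroup $H$ is \emph{w-normal} if there is such a chain in which
each $H_j'$ is normal in $H_j$. It is \emph{wq-normal} if there is one in
which each $H_j$, $j>0$, is generated by elements $g$ with
$H_j'\cap gH_j'g^{-1}$ infinite (5.1 in [P1]).

\begin{stmt}{4.3. Lemma}
For a cocycle $w$ over $X$, the set
$\Lambda=\{g\in\Gamma\mid w_g\text{ is constant}\}$ is a subgroup. It
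contains every $g\in\Gamma$ such that $\Lambda\cap g\Lambda g^{-1}$ is weak
mixing on $X$.
\end{stmt}

\begin{proof}
The first claim is immediate from the cocycle identity. Let
$h\in\Lambda\cap g\Lambda g^{-1}$ and $k=g^{-1}hg\in\Lambda$. Expanding both
sides of $w_{hg}=w_{gk}$ gives
$\theta_h(w_g)=w_h^*\,w_g\,\rho_g(w_k)\in\cU(N)\,w_g\,\cU(N)$. Now apply 1.5
with $Z$ a point.
\end{proof}

\begin{proof}[Proof of Theorem 0.1]
Write the cocycle as in 1.2. By 4.1 we may assume that $H$ is contained in
the group $\Lambda$ of 4.3. Take a chain as in 4.2 and suppose that
$H_j'\subset\Lambda$. In case $(a)$, the group $\Lambda\cap g\Lambda g^{-1}$
contains $H$ for every $g\in H_j$. In case $(b)$, it is infinite for every
$g$ in a generating set of $H_j$. In both cases it is weak mixing on $X$, so
$H_j\subset\Lambda$ by 4.3. By transfinite induction, $\Lambda=\Gamma$. The
last assertion is the case where $Y$ is a point.
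\end{proof}

\begin{proof}[Proof of Corollary 0.2]
We may assume that $X_0$ is not a single atom. Then $H\acts X_0^I$ is weak
mixing exactly when all $H$-orbits in $I$ are infinite, and
$\Gamma\acts X_0^I$ is mixing exactly when all stabilizers of
$\Gamma\acts I$ are finite (see e.g.\ Sec.\ 2 in [KeT]). These conditions do
not involve the base. So the hypothesis $(a)$ or $(b)$ also holds for
$[0,1]^I$ and for $X'=X\times[0,1]^I=(X_0\times[0,1])^I$.

The base of $X'$ has no atoms, so we can identify it with $\mathbb R$
carrying the standard Gaussian measure (cf.\ [Fu]). On
$X'\times X'=(\mathbb R^2)^I$, apply in every coordinate the rotation by
$\pi t/2$, respectively the reflection $(s,s')\mapsto(s,-s')$. This defines
$\alpha_t$ and $\beta$ as in 3.2, so $\Gamma\acts X'$ is s-malleable.

View a cocycle $w$ over $X$ as a cocycle over $X'$. By 0.1 there is
$u\in\cV^{X'}$ such that all $w'_g=u^*w_g\theta_g(u)$ are constant. Since
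$\theta_g(u)=w_g^*\,u\,w'_g$ and $H$ is weak mixing on $[0,1]^I$,
Corollary 1.5 shows that $u\in\cV^X$.
\end{proof}

\section{Final remarks}

\para{5.1}
Nearby cocycles with values in a group of finite type need not be
cohomologous, even when $\Gamma$ has property (T). Let $\Gamma$ be infinite
and weak mixing on $X$. Let $N=\bigoplus_{n\ge1}L\Gamma$ be a direct sum of
copies of its group von Neumann algebra, with weights $2^{-n}$ and $\rho$
trivial, and let $\cV=\prod_{n\ge1}\Gamma\subset\cU(N)$. The coordinate
embeddings $\delta_n:\Gamma\to\cV$ converge uniformly to the trivial cocycle.
But a relation $\delta_n(g)=u^*\theta_g(u)$ would make $u$ constant by 1.5,
and hence $\delta_n$ trivial. This is why the proof of 4.1 uses a whole
sequence of intertwiners, which are separating only when taken together.

\para{5.2}
The criterion 2.1 is also necessary. Suppose that $w'_h=u^*w_h\theta_h(u)$ is
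constant for $h\in H$, with $u\in\cU(N^X)$. Then $\cH=L^2N$, $\xi(x)=u(x)$
and $T_h\eta=\rho_h(\eta)(w'_h)^*$ satisfy the hypotheses of 2.1. As $u$ need
not be $\cV$-valued here, we recover Popa's hereditary principle (3.5 in
[P1]). Similarly, taking $\xi(x)=c(x,\cdot)$ for a unitary $c$ intertwining
$w_h(x)$ and $w_h(x')$, we recover his untwisting criterion (3.1 in [P1]).

\para{5.3}
Rigidity enters only in 3.3, where it ensures that
$\sup_{h\in H}\|\alpha_t(w_h)-w_h\|_2\to0$ as $t\to0$. So 4.1 holds without
rigidity for any cocycle with this uniform convergence. The other well known
source of such convergence is spectral gap ([P2]).

\para{5.4}
The orbit equivalence theorems of ([P1]) are deduced from cocycle
superrigidity by a separate argument (5.11 in [P1]), which we have not
revisited. Also, the proof of 2.1 evaluates $\xi$ at a point of $X$. It allows
the auxiliary action $\rho$ to be non-commutative, but does not address the
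variant (5.5 in [P1]) in which $L^\infty X$ itself is replaced by a
non-commutative algebra.

\begin{thebibliography}{KeT}

\bibitem[Fu]{Fu} A. Furman: \emph{On Popa's cocycle superrigidity theorem},
Int. Math. Res. Not. (2007), Art. ID rnm073 (arXiv:math/0608364).

\bibitem[Ha]{Ha} Y. Hashiba: \emph{On unitary groups of crossed product von
Neumann algebras}, arXiv:2212.11467.

\bibitem[Jo]{Jo} P. Jolissaint: \emph{On property (T) for pairs of
topological groups}, Enseign. Math. \textbf{51} (2005), 31--45.

\bibitem[KeT]{KeT} A. Kechris, T. Tsankov: \emph{Amenable actions and almost
invariant sets}, Proc. Amer. Math. Soc. \textbf{136} (2008), 687--697.

\bibitem[NV]{NV} S. Novac, S. Vaes: \emph{Outer automorphism groups of
$\mathrm{III}_1$ factors}, arXiv:2612.03926.

\bibitem[PeS]{PeS} J. Peterson, T. Sinclair: \emph{On cocycle superrigidity
for Gaussian actions}, Ergodic Theory Dynam. Systems \textbf{32} (2012),
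249--272.

\bibitem[P1]{P1} S. Popa: \emph{Cocycle and orbit equivalence superrigidity
for malleable actions of $w$-rigid groups}, Invent. Math. \textbf{170}
(2007), 243--295 (arXiv:math/0512646).

\bibitem[P2]{P2} S. Popa: \emph{On the superrigidity of malleable actions
with spectral gap}, J. Amer. Math. Soc. \textbf{21} (2008), 981--1000.

\bibitem[PV]{PV} S. Popa, S. Vaes: \emph{Cocycle and orbit superrigidity for
lattices in $\mathrm{SL}(n,\mathbb R)$ acting on homogeneous spaces}, in
``Geometry, Rigidity, and Group Actions'', Univ. Chicago Press, 2011,
419--451 (arXiv:0810.3630).

\bibitem[T]{T} M. Takesaki: ``Theory of Operator Algebras I'',
Springer-Verlag, New York, 1979.

\bibitem[V]{V} S. Vaes: \emph{Rigidity results for Bernoulli actions and
their von Neumann algebras (after Sorin Popa)}, S\'eminaire Bourbaki, exp.
961, Ast\'erisque \textbf{311} (2007), 237--294 (arXiv:math/0603434).

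\bibitem[Z]{Z} R. Zimmer: ``Ergodic Theory and Semisimple Groups'',
Birkh\"auser, Boston, 1984.

\end{thebibliography}

\end{document}
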